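\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bl}{Bl}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\red}{\mathrm{red}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{theorem}

\title{A short proof of Nagata compactification for algebraic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

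\begin{document}

\begin{abstract}
We give a direct proof of the theorem of Conrad, Lieblich, and Olsson that a separated algebraic space of finite type over a quasi-compact and quasi-separated algebraic space has a compactification. One explicit \'etale chart at infinity is attached for each stratum of a finite stratification. Nagata's theorem for schemes is not assumed, and is recovered by the same argument.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Nagata (\cite{n1}, \cite{n2}) showed that a separated scheme of finite type over a noetherian scheme $S$ is open in a proper $S$-scheme. Later proofs are due to Deligne (see \cite{conrad}), L\"utkebohmert \cite{l}, and Temkin \cite{temkin}; see also \cite[Tag 0F3T]{stacks}. These proofs make essential use of affine open covers, which an algebraic space need not have.

For algebraic spaces, special cases were obtained by Raoult \cite{raoult} (see also \cite{edidin}). The general case is due to Conrad, Lieblich, and Olsson \cite{clo}, following suggestions of Gabber. They pass from finite type to finite presentation, then to an excellent base, then to reduced spaces by deformation theory, and then to normal spaces by Artin's contraction theorem. Quotients by finite groups finally reduce the problem to the theorem for schemes.

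Temkin and Tyomkin \cite{tety} gave a second proof, based on their theories of relative Riemann--Zariski spaces, Pr\"ufer spaces, and Ferrand pushouts. The theorem is also stated by Fujiwara and Kato \cite[Thm.~F.5.1]{fk}, and a draft of Rydh \cite{rydh-tame} extends it to tame Deligne--Mumford stacks using \'etalification by stacky blow-ups.

The purpose of this paper is to show that the results of Raynaud and Gruson \cite[I, \S5.7]{rg}, which are already among the inputs to \cite{clo}, lead to the theorem in a few pages.

\subsection{Main result}

We prove \cite[Thm.~1.2.1]{clo} in full.

\begin{theorem}[Conrad--Lieblich--Olsson]\label{main}
Let $S$ be a quasi-compact and quasi-separated algebraic space. Every algebraic space $X$ that is separated and of finite type over $S$ is $S$-isomorphic to an open subspace of a proper algebraic space $\overline{X}$ over $S$. When $X$ is of finite presentation over $S$, one can choose $\overline{X}$ of finite presentation over $S$.
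\end{theorem}

Here is the idea. The space $X$ has a finite stratification in which each stratum $Z$ lifts to a closed subscheme of an affine scheme $V$ \'etale over $X$. It is easy to compactify $V$, and we would like to glue an open piece $T\supseteq V$ of its compactification to $X$. The pushout $X\amalg_V T$ exists, but it is usually not separated. However, only the points at infinity of $Z$ need to be kept. Locally on $T=\Spec B$, let $t$ be an equation for $T-V$ and let $I$ be an ideal cutting out $Z$ in $V$. We replace $T$ by
\[
T_n=\Spec B[I/t^n].
\]
Informally, $T_n$ keeps only the limit points of a tube around $Z$ that narrows rapidly at infinity. For suitable $T$ and large $n$, Nakayama's lemma shows that $X\amalg_V T_n$ is separated (Proposition \ref{chart}). We do this once for each stratum and merge the results by blowing up.

This construction is insensitive to nilpotents and singularities, and it works over the given base $S$. It therefore needs none of the reductions in \cite{clo}, and it uses no valuations. Noetherian approximation is needed for the last sentence of Theorem \ref{main}, and we include a short proof of it.

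The closest earlier argument is that of Temkin and Tyomkin. They construct a chart for each semivaluation by means of pushouts and approximation \cite[Thm.~4.1.1]{tety}, select finitely many charts by quasi-compactness of a space of semivaluations, and glue these after blowing up. (They prove more than compactification, including the cofinality of blow-ups among modifications, whereas we take flattening as known.) Our spaces $T_n$ can be viewed as explicit finite type substitutes for a Ferrand pushout \cite{ferrand}, each serving a whole stratum.

Several other ingredients are borrowed. Enlarging $X$ piece by piece and merging the pieces is Nagata's strategy, and Lemma \ref{merge} is the version for spaces of a lemma in \cite[Tag 0F3T]{stacks}. The pushouts in Lemma \ref{pushout}, and induction along \'etale neighborhoods of strata, appear in \cite[\S3.1]{clo} and \cite{rydh-dev}. The spaces $T_n$ are dilatations (compare \cite[\S3.2]{blr}), and separating closed sets by blowing up high powers of ideals is familiar from the proofs for schemes. What appears to be new is Proposition \ref{chart} and its use in Proposition \ref{step}.

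In \S\ref{ft} we construct $\overline{X}$, and in \S\ref{fp} we treat finite presentation. The appendix checks that the form of flattening that we quote does not depend on \cite{clo}.

\subsection{Terminology and conventions}

Algebraic spaces are as in \cite{stacks}. In particular, the quotient of an algebraic space by an \'etale equivalence relation is an algebraic space \cite[Tag 04S6]{stacks}. We abbreviate ``quasi-compact and quasi-separated'' to \emph{qcqs}. The base $S$ is always qcqs, and products without a subscript are taken over $S$.

Ideals are quasi-coherent, and $\{\sI=0\}$ is the closed subset defined by $\sI$. We often use the same letter for an ideal and for the ideal that it generates on a space lying above. For an open subspace $U\subseteq Y$, a blow-up of $Y$ is \emph{$U$-admissible} if its ideal $\sI$ is of finite type and is the unit ideal on $U$. Such a blow-up is proper. The \emph{strict transform} of $\Gamma\to Y$ is $\Bl_{\sI}\Gamma$, which is a closed subspace of $\Gamma\times_Y\Bl_{\sI}Y$.

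\section{The finite type case}\label{ft}

Fix an algebraic space $X$ that is separated and of finite type over $S$. In this section we prove the first assertion of Theorem \ref{main}.

\subsection{Results of Raynaud and Gruson}

Beyond the foundations of the theory of algebraic spaces, we use the following three facts.

\begin{theorem}[Raynaud--Gruson]\label{rg}
Let $Y$ be a qcqs algebraic space.
\begin{enumerate}
\item There are quasi-compact open subspaces $\emptyset=U_0\subseteq\dots\subseteq U_r=Y$ and \'etale maps $V_i\to U_i$, with $V_i$ an affine scheme, that are isomorphisms over $(U_i-U_{i-1})_{\red}$.
\item Every quasi-coherent $\sO_Y$-module is the directed union of its quasi-coherent submodules of finite type.
\item Let $\Gamma\to Y$ be a separated map of finite type that is an isomorphism over a quasi-compact open $U\subseteq Y$. For some $U$-admissible blow-up $Y'\to Y$, the strict transform $\Gamma'\to Y'$ is an open immersion.
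\end{enumerate}
\end{theorem}

These are \cite[I, 5.7.6, 5.7.8, 5.7.11]{rg}; for (3) see also the appendix. The reference for (1) provides quasi-compact schemes $V_i$. To make them affine, cover each by finitely many affine opens and refine the chain by adding their images one at a time. We do not require $V_i\to U_i$ to be surjective.

Part (2) has two standard consequences for a quasi-compact open $U\subseteq Y$. First, $Y-U=\{\sI=0\}$ for some ideal $\sI$ of finite type. Second, every ideal of finite type on $U$ extends to one on $Y$. In each case, take any ideal with the required property and pass to a large subideal of finite type.

\begin{lemma}\label{affine}
Let $g:V\to S$ be a map of finite type from an affine scheme. Then $V$ is an open subspace of a proper $S$-space.
\end{lemma}

\begin{proof}
Let $S'\to S$ be an \'etale cover by an affine scheme. The scheme $V'=V\times S'$ is quasi-compact, separated, and \'etale over $V$, so it is quasi-affine. Choose finitely many $a_i\in\sO(V')$ such that the opens $V'_{a_i}$ are affine and cover $V'$. Choose a finite set $\Sigma\subseteq\sO(V')$ containing the $a_i$ such that each $\sO(V'_{a_i})=\sO(V')[1/a_i]$ is generated over $\sO(S')$ by $\Sigma$ and $1/a_i$.

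By Theorem \ref{rg}(2) there is a map $\sE\to g_*\sO_V$, with $\sE$ quasi-coherent of finite type, such that the image of $\sE(S')$ contains $\Sigma$. After base change to $S'$, the induced map $V\to\Spec_S\Sym\sE$ is a closed immersion into the union of the non-vanishing loci of lifts of the $a_i$. Hence it is a quasi-compact immersion. Now take the schematic closure of $V$ in the proper $S$-space $\Proj_S\Sym(\sE\oplus\sO_S)$.
\end{proof}

\subsection{Gluing}

In the following lemma $X$ may be any algebraic space.

\begin{lemma}\label{pushout}
Let $V$ be an open subspace of an algebraic space $T$, and let $p:V\to X$ be separated and \'etale. Let $R\subseteq V\times_XV$ be the open and closed complement of the diagonal.
\begin{enumerate}
\item The pushout $Y=X\amalg_VT$ exists, $X\amalg T\to Y$ is an \'etale cover, and
\begin{equation}\label{relation}
X\times_YX=X,\qquad X\times_YT=V,\qquad T\times_YT=T\amalg R.
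\end{equation}
In particular $X\to Y$ is an open immersion, and $Y$ is qcqs if $X$, $T$, and $V$ are.
\item Suppose that $X$ and $T$ are separated and of finite type over $S$ and that $p$ is an $S$-map. If the immersions $V\to X\times T$ and $R\to T\times T$ have closed images, then $Y$ is separated and of finite type over $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $(\mathrm{id},p):X\amalg V\to X$ defines an equivalence relation on the open subspace $X\amalg V$ of $X\amalg T$. Its union with the diagonal of $X\amalg T$ is an \'etale equivalence relation
\[
E=X\amalg V\amalg V\amalg(T\amalg R)\rightrightarrows X\amalg T.
\]
Let $Y$ be the quotient. An $E$-invariant map out of $X\amalg T$ is a pair of maps that agree on $V$, so $Y$ is the pushout, and (1) follows.

In (2), the diagonal and $R$ are disjoint closed subspaces of $T\times T$. Thus $E\to(X\amalg T)\times(X\amalg T)$ is a closed immersion, which means that $Y$ is separated over $S$. It is of finite type because its \'etale cover $X\amalg T$ is.
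\end{proof}

\begin{definition}
A \emph{partial compactification} of $X$ is a separated $S$-space of finite type containing $X$ as an open $S$-subspace, not necessarily dense. A partial compactification $Y$ \emph{absorbs} another one $Y_1$ if there are an open subspace $Y_1'\subseteq Y$ containing $X$ and a proper $S$-map $Y_1'\to Y_1$ that restricts to the identity on $X$.
\end{definition}

\begin{lemma}\label{merge}
Any two partial compactifications $Y_1$ and $Y_2$ of $X$ are absorbed by a third.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the schematic closure of $X$ in $Y_1\times Y_2$. Since $X$ is closed in both $X\times Y_2$ and $Y_1\times X$, each projection $\Gamma\to Y_i$ is an isomorphism over $X$. By Theorem \ref{rg}(3) there are $X$-admissible blow-ups $\Bl_{\sI_i}Y_i$ in which $\Gamma_i=\Bl_{\sI_i}\Gamma$ is open.

The space $\Gamma'=\Bl_{\sI_1\sI_2}\Gamma$ contains $X$ as an open subspace, and it is the blow-up of $\Gamma_1$ in $\sI_2\sO_{\Gamma_1}$. Extend this ideal to an ideal of finite type on $\Bl_{\sI_1}Y_1$ and blow it up. The result is a space $Y_1'$, proper over $Y_1$, in which $\Gamma'$ is open. Define $Y_2'$ symmetrically.

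The immersion $\Gamma'\to Y_1'\times Y_2'$ is proper, because its composite with the separated map to $Y_1\times Y_2$ is proper. So it is a closed immersion. Gluing $Y_1'$ and $Y_2'$ along $\Gamma'$ therefore gives a partial compactification, and it absorbs $Y_1$ and $Y_2$.
\end{proof}

\subsection{Charts at infinity}

Both closedness conditions in Lemma \ref{pushout}(2) will come from the following observation.

\begin{lemma}\label{nakayama}
Let $\sI$ and $\sJ$ be ideals of finite type on a quasi-compact algebraic space $Q$. Let $W$ be a closed subset of $Q-\{\sJ=0\}$ such that $W\cap\{\sI=0\}$ is closed in $Q$. Then for all sufficiently large $n$, and every map $g:Q'\to Q$ with $\sI\sO_{Q'}\subseteq\sJ^n\sO_{Q'}$, the set $g^{-1}(W)$ is closed in $Q'$.
\end{lemma}

\begin{proof}
Closedness can be checked on an \'etale cover. So we may assume that $Q=\Spec B$, with ideals $I,J\subseteq B$, and that $Q'$ is a scheme. Let $\mathfrak a\subseteq B$ define the closure of $W$, so that $W=\{\mathfrak a=0\}-\{J=0\}$.

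The closed set $W\cap\{I=0\}$ is disjoint from $\{J=0\}$, so some $u\in1+J$ vanishes on it. Then $uJ$ vanishes at every point of $\{\mathfrak a+I=0\}$, and hence
\[
u^mJ^m\subseteq\mathfrak a+I
\]
for some $m\ge1$. We claim that every $n>m$ works.

Let $W'$ be the closure of $g^{-1}(W)$ with its reduced structure, so $\mathfrak a\sO_{W'}=0$. Suppose that $x\in W'$ lies over $\{J=0\}$. Then $u$ is a unit in $A=\sO_{W',x}$, so
\[
J^mA\subseteq IA\subseteq J^{m+1}A.
\]
Nakayama's lemma gives $J^mA=0$. As $J$ is finitely generated, a neighborhood of $x$ in $W'$ lies over $\{J=0\}$, contradicting the density of $g^{-1}(W)$. Therefore $W'$ lies over $\{\mathfrak a=0\}-\{J=0\}=W$.
\end{proof}

\begin{proposition}\label{chart}
Let $T$ be separated and of finite type over $S$, let $V\subseteq T$ be the complement of an effective Cartier divisor, and let $p:V\to X$ be an \'etale $S$-map. Let $Z\subseteq V$ be a reduced closed subspace with $V-Z$ quasi-compact. Assume that
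\begin{enumerate}
\item[(a)] the image of $Z$ in $X\times T$ is closed, and
\item[(b)] $p|_Z:Z\to X$ is a monomorphism.
\end{enumerate}
Then $p|_Z$ extends to an $S$-map from the schematic closure of $Z$ in $T$ to some partial compactification of $X$.
\end{proposition}

\begin{proof}
{\bf Step 1} (the spaces $T_n$). Let $j:V\to T$ be the inclusion and $\sJ$ the invertible ideal of the divisor. Choose an ideal $\sI$ of finite type on $T$ whose zero set is the complement of the quasi-compact open $V-Z$. Thus $V\cap\{\sI=0\}=Z$ as sets. For $n\ge1$ put
\[
T_n=\Spec_T\sO_T[\sI\sJ^{-n}],\qquad\text{where }\ \sO_T[\sI\sJ^{-n}]\subseteq j_*\sO_V.
\]
The map $T_n\to T$ is affine, of finite type, and an isomorphism over $V$. It factors through $T_m$ for $m\le n$. By construction,
\begin{equation}\label{small}
\sI\sO_{T_n}\subseteq\sJ^n\sO_{T_n}.
\end{equation}
Since $Z$ is reduced, the restriction map $j_*\sO_V\to j_*\sO_Z$ kills $\sI\sJ^{-n}$. It therefore sends $\sO_T[\sI\sJ^{-n}]$ to the image of $\sO_T$. In other words, the inclusion $Z\to T_n$ extends to the schematic closure of $Z$ in $T$.

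It remains to show that $X\amalg_VT_n$ is a partial compactification for large $n$. We check the two conditions of Lemma \ref{pushout}(2).

{\bf Step 2} (the graph of $p$). Take $Q=X\times T$, with $\sI$ and $\sJ$ pulled back from $T$, and let $W$ be the graph of $p$. Since $X$ is separated over $S$, the set $W$ is closed in $X\times V=Q-\{\sJ=0\}$. The set $W\cap\{\sI=0\}$ is the image of $Z$, which is closed in $Q$ by (a). By Lemma \ref{nakayama} and \eqref{small}, there is an $m$ such that $V\to X\times T_n$ is a closed immersion for all $n\ge m$.

{\bf Step 3} (the complement of the diagonal). Let $R\subseteq V\times_XV$ be as in Lemma \ref{pushout}. The map $V\times_XV\to V\times T_m$ is a base change of $V\to X\times T_m$. Hence $R$ is closed in $V\times T_m$, and by symmetry in $T_m\times V$.

Now take $Q=T_m\times T_m$, and let subscripts $1$ and $2$ denote pullback from the two factors. We have just shown that $R$ is closed in
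\[
(V\times T_m)\cup(T_m\times V)=Q-\{\sJ_1+\sJ_2=0\}.
\]
The set $R\cap\{\sI_1+\sI_2=0\}$ is the complement of the diagonal in $Z\times_XZ$, so it is empty by (b). On $T_n\times T_n$ with $n\ge m$ we have
\[
\sI_1+\sI_2\subseteq\sJ_1^n+\sJ_2^n\subseteq(\sJ_1+\sJ_2)^n.
\]
The preimage of $R$ in $T_n\times T_n$ is $R$, because $R\subseteq V\times V$. Lemma \ref{nakayama} shows that it is closed for large $n$.
\end{proof}

\subsection{Induction on the strata}

Let $Y$ be a partial compactification of $X$. Call a subset of $X$ \emph{bounded in $Y$} if its closure in $Y$, with the reduced structure, is proper over $S$. Since $Y$ is separated and of finite type over $S$, this holds if and only if the subset lies in the image of an $S$-map from a proper $S$-space to $Y$. A finite union of bounded subsets is bounded.

\begin{proposition}\label{step}
Let $U'\subseteq U$ be quasi-compact open subspaces of $X$. Let $p:V\to U$ be an \'etale map from an affine scheme that is an isomorphism over $(U-U')_{\red}$. If $X-U$ is bounded in some partial compactification of $X$, then the same is true of $X-U'$.
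\end{proposition}

\begin{proof}
Choose a partial compactification $Y_1$ in which the closure $C$ of $X-U$ is proper. Note that $C\cap X=X-U$. Let $Z\subseteq V$ be the preimage of $(U-U')_{\red}$. Then $Z$ is reduced, $Z\to U$ is a closed immersion, and $V-Z=p^{-1}(U')$ is quasi-compact.

{\bf Step 1} (compactifying $V$). By Lemma \ref{affine}, $V$ is open in a proper $S$-space $P$. Let $\Gamma\subseteq Y_1\times P$ be the schematic closure of the graph of $p$. This graph is closed in $Y_1\times V$, so $\Gamma\to P$ is an isomorphism over $V$. Using Theorem \ref{rg}(3), replace $P$ by a $V$-admissible blow-up and $\Gamma$ by its strict transform, so that $\Gamma\to P$ is an open immersion. Then blow up an ideal of finite type with zero set $P-V$, and replace $\Gamma$ by its preimage. Throughout, $\Gamma$ remains a closed subspace of $Y_1\times P$.

Now $V$ is the complement of an effective Cartier divisor in $P$. We regard $\Gamma$ as an open subspace of $P$ containing $V$. It carries a map $q:\Gamma\to Y_1$ that extends $p$ and whose graph is closed in $Y_1\times P$. In particular, $q$ is proper.

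{\bf Step 2} (choosing the chart). The space $q^{-1}(C)$ is proper over $S$, so it is closed in $P$. It is disjoint from the quasi-compact set $V\cup(P-\Gamma)$. Choose a quasi-compact open $T\subseteq P$ that contains this set and is disjoint from $q^{-1}(C)$. Then
\[
P=\Gamma\cup T.
\]
Let $F$ be the intersection of the graph of $q$ with $X\times T$. It is closed in $X\times T$, and by the choice of $T$ it lies in $U\times T$. The map $Z\to U\times T$ is a closed immersion, because $Z\to U$ is one and $T$ is separated over $S$. Its image lies in $F$, so it is closed in $F$ and hence in $X\times T$. Thus Proposition \ref{chart} applies and gives a partial compactification $Y_2$.

Let $\overline{Z}$ be the schematic closure of $Z$ in $P$. It is proper over $S$ and is covered by the opens $Z_1=\overline{Z}\cap\Gamma$ and $Z_2=\overline{Z}\cap T$. Both contain $Z$, and $p|_Z$ extends to $S$-maps $Z_1\to Y_1$ and $Z_2\to Y_2$.

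{\bf Step 3} (merging). By Lemma \ref{merge} there is a partial compactification $Y$ absorbing $Y_1$ and $Y_2$. Let $Y_i'\subseteq Y$ be the corresponding opens, with their proper maps $Y_i'\to Y_i$. The preimage of $C$ in $Y_1'$ is proper over $S$ and contains $X-U$, so $X-U$ is bounded in $Y$.

Let $G\subseteq\overline{Z}\times Y$ be the reduced closure of the graph of $p|_Z$. The subspace $Z_i\times_{Y_i}Y_i'$ of $Z_i\times Y$ is proper over $Z_i$, and hence closed. It contains the graph, so it contains $G\cap(Z_i\times Y)$ as a closed subspace. Therefore $G\to\overline{Z}$ is proper over both $Z_1$ and $Z_2$, and $G$ is proper over $S$. The image of $G$ in $Y$ contains $p(Z)=U-U'$. Thus $U-U'$ is bounded in $Y$, and so is $X-U'=(X-U)\cup(U-U')$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{main}]
Choose $\emptyset=U_0\subseteq\dots\subseteq U_r=X$ as in Theorem \ref{rg}(1). The empty set $X-U_r$ is bounded in $X$. Applying Proposition \ref{step} $r$ times, we find a partial compactification $Y$ in which $X-U_0=X$ is bounded. The schematic closure $\overline{X}$ of $X$ in $Y$ contains $X$ as an open subspace. It is separated and of finite type over $S$, and $\overline{X}_{\red}$ is proper over $S$. Hence $\overline{X}$ is proper over $S$.
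\end{proof}

\begin{remark}
If $X$ and $S$ are schemes, we may take the $V_i$ to be affine opens of $X$. Every pushout above is then a Zariski gluing, so $\overline{X}$ is a scheme. This gives Nagata's theorem over any qcqs scheme. In that case $R$ is empty, and Step 3 in the proof of Proposition \ref{chart} is not needed.
\end{remark}

\section{The finitely presented case}\label{fp}

Blow-ups and schematic closures can destroy finite presentation. To obtain the second assertion of Theorem \ref{main}, we apply the first over a noetherian base and pull back.

\subsection{Approximation of the base}

We use the usual formalism for a limit $Y=\varprojlim Y_\lambda$ of a directed system of qcqs algebraic spaces with affine transition maps:
\begin{enumerate}
\item[(L1)] We have $\Hom(Y,N)=\varinjlim\Hom(Y_\lambda,N)$ for every algebraic space $N$ of finite presentation over $\Z$. In particular $\sO(Y)=\varinjlim\sO(Y_\lambda)$, and if $Y$ is empty then so is some $Y_\lambda$.
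\item[(L2)] A space of finite presentation over $Y$ is the pullback of one over some $Y_\lambda$. If it is separated or \'etale over $Y$, the same can be arranged over $Y_\lambda$.
\end{enumerate}
These follow from the statements for schemes \cite[8.8.2, 8.10.5, 8.14.2, 17.7.8]{ega} by descending \'etale presentations and their gluing data; see \cite[App.~B]{rydh-approx} or the chapter \emph{Limits of Algebraic Spaces} of \cite{stacks}.

The next result is the main content of \cite[Thm.~1.2.2]{clo}; see also \cite{rydh-approx}. We claim no novelty for its proof, which combines the induction of Thomason and Trobaugh \cite[App.~C]{tt} with Lemma \ref{pushout}, as in \cite[\S3.1]{clo} and \cite[Tag 07SU]{stacks}.

\begin{proposition}\label{approx}
Every qcqs algebraic space $S$ is a limit $\varprojlim S_\lambda$ of algebraic spaces of finite presentation over $\Z$, with affine transition maps, such that each $S\to S_\lambda$ is schematically dominant.
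\end{proposition}

\begin{proof}
It suffices to find an affine map $\pi:S\to S_0$ with $S_0$ of finite presentation over $\Z$. Indeed, by Theorem \ref{rg}(2) we may then take the $S_\lambda$ to be the relative spectra of the finite type subalgebras of $\pi_*\sO_S$.

We use induction on the length $r$ of a chain as in Theorem \ref{rg}(1), the case $r=0$ being trivial. Put $U=U_{r-1}$ and $V=V_r=\Spec A$. Let $W\subseteq V$ be the preimage of $U$, and write $W=D(a_1)\cup\dots\cup D(a_k)$ with $a_i\in A$. The complement $R$ of the diagonal in $V\times_SV$ lies over $U$. Comparing the \'etale cover $U\amalg V\to S$ with \eqref{relation}, we get $S=U\amalg_WV$.

By induction, $U=\varprojlim U_\lambda$ as in the statement. By (L2), for large $\lambda$ the map $W\to U$ comes from a cartesian system of finitely presented, separated, \'etale maps $W_\lambda\to U_\lambda$. By flatness, the rings $B_\lambda=\sO(W_\lambda)$ are subrings of $B=\sO(W)$. By (L1), for large $\lambda$ the images of the $a_i$ lie in $B_\lambda$ and their non-vanishing loci $W_{\lambda,i}$ cover $W_\lambda$.

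These loci are affine for large $\lambda$. To see this, fix $\lambda$ and use (L1) to factor $D(a_i)\to W_{\lambda,i}$ through an affine scheme $N$ of finite type over $\Z$. By (L1) again, for large $\mu$ the transition map factors as $W_{\mu,i}\to N\to W_{\lambda,i}$. The composite is affine and the second map is separated, so the first map is affine.

Fix $\lambda$ with all of these properties, and let $A'\subseteq A$ be the preimage of $B_\lambda$. Since $A[1/a_i]=B[1/a_i]$ and localization is exact,
\[
A'[1/a_i]=B_\lambda[1/a_i]=\sO(W_{\lambda,i}).
\]
These rings are finitely generated. So some finitely generated subring $A_0\subseteq A'$ containing the $a_i$ has the same localizations at the $a_i$. The map $W_\lambda\to V_0=\Spec A_0$ is then an open immersion, and the preimage of $W_\lambda$ in $V$ is $W$.

The pushout $S_0=U_\lambda\amalg_{W_\lambda}V_0$ is of finite presentation over $\Z$, and it receives a map $\pi$ from $S=U\amalg_WV$ with $\pi^{-1}(U_\lambda)=U$. We claim that $V\to S\times_{S_0}V_0$ is an isomorphism. Let $R_\lambda$ be the complement of the diagonal in $W_\lambda\times_{U_\lambda}W_\lambda$. By \eqref{relation}, the pullbacks of this map along $U\to S$ and $V\to S$ are
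\[
W\to U\times_{U_\lambda}W_\lambda\qquad\text{and}\qquad V\amalg R\to V\amalg(U\times_{U_\lambda}R_\lambda),
\]
and both are isomorphisms. Thus, over the \'etale cover $U_\lambda\amalg V_0$ of $S_0$, the map $\pi$ becomes the affine map $U\amalg V\to U_\lambda\amalg V_0$. Hence $\pi$ is affine.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

Let $X$ be separated and of finite presentation over $S$. By Proposition \ref{approx} and (L2), we have $X=X_\lambda\times_{S_\lambda}S$, where $S_\lambda$ is of finite presentation over $\Z$ and $X_\lambda$ is separated and of finite type over $S_\lambda$. By \S\ref{ft}, $X_\lambda$ is open in a proper $S_\lambda$-space $\overline{X}_\lambda$. This space is of finite presentation over $S_\lambda$, since $S_\lambda$ is noetherian. Therefore $\overline{X}=\overline{X}_\lambda\times_{S_\lambda}S$ is proper and of finite presentation over $S$, and it contains $X$ as an open subspace. \qed

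\appendix

\section{A complement on flattening}

\subsection{The finite type hypothesis}

Theorem \ref{rg}(3) is stated in \cite{rg} for maps of finite type. As noted in \cite[\S A.5]{clo}, its proof there invokes a result with a finite presentation hypothesis, and \cite{clo} bridges the difference using its general embedding theorem \cite[Thm.~3.2.1]{clo}. To show that we do not rely on that theorem, we derive Theorem \ref{rg}(3) directly from the flattening theorem, passing to an affine \'etale cover of the source as in \cite{stacks}. Note that Lemma \ref{affine} and Proposition \ref{approx} do not use Theorem \ref{rg}(3).

\begin{theorem}[{\cite[I, 5.7.9]{rg}}]\label{flat}
Let $H\to Y$ be a map of finite presentation between qcqs algebraic spaces, and let $U\subseteq Y$ be a quasi-compact open. Let $\sM$ be a quasi-coherent $\sO_H$-module of finite type whose restriction over $U$ is finitely presented and $U$-flat. For some $U$-admissible blow-up $Y'\to Y$, the strict transform of $\sM$ is finitely presented on $H\times_YY'$ and flat over $Y'$.
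\end{theorem}

\begin{proof}[Proof of Theorem \ref{rg}(3)]
Let $V\to\Gamma$ be an \'etale cover by an affine scheme. Proposition \ref{approx} gives an affine map $\pi$ from $Y$ to a noetherian space. For quasi-coherent $\sF$ on $Y$ the map $\pi^*\pi_*\sF\to\sF$ is surjective, so $\sF$ is a directed union of images of finitely presented modules. In the proof of Lemma \ref{affine} for $V\to Y$ we may therefore take $\sE$ finitely presented. Then $V$ is closed in a quasi-compact open $H\subseteq\Spec_Y\Sym\sE$, which is of finite presentation over $Y$.

Over $U$ the map $V\to Y$ is \'etale, so Theorem \ref{flat} applies to $\sM=\sO_V$. The strict transform of $V$ is an \'etale cover of $\Gamma'$, so $\Gamma'\to Y'$ is flat and of finite presentation. Multiply the ideal of the blow-up by an ideal of finite type with zero set $Y-U$. This replaces the flat map $\Gamma'\to Y'$ by a base change, and it makes $U$ schematically dense in $Y'$.

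By flatness, $U$ is then schematically dense in $\Gamma'\times_{Y'}\Gamma'$. The diagonal is a closed subspace containing $U$, so it is the whole space. Thus $\Gamma'\to Y'$ is a flat monomorphism of finite presentation, hence an open immersion.
\end{proof}

\end{document}
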